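# All-or-Nothing Emergence of Quantum Mechanics in Recurrent Learning Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does a machine that learns to predict quantum data have to discover quantum mechanics? Numerical studies have found the wave function inside particular trained networks, for the stationary Schrödinger equation in one dimension. Here we prove that this outcome is forced. We also extend it to the time-dependent dynamics of controllable systems with $n\ge5$ levels, including interacting many-body systems. Consider a recurrent machine with a linear update, an arbitrary decoder and at most $2n$ real latent variables, which maps random potentials to densities. Either its predictive skill decays exponentially with the sequence length, or its update is exactly the Schrödinger propagator, up to a basis change and a scalar factor. Lasting skill requires $2n-2$, $2n$ or $n^2-1$ variables, depending on the architecture. These thresholds are sharp, and are attained by the ray, the wave function and the density matrix.

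---

Machine learning is now a routine tool of physics, and a more ambitious program asks it to find concepts and laws on its own [1–3]. Quantum mechanics is a natural test, because its central concept is never observed directly. Wang, Zhai and You [3] trained a recurrent "translator" to map a one-dimensional potential to the density of a stationary state. They then compressed its hidden states with a "knowledge distiller". The translator needed three variables and the distiller two, which turned out to be the wave function and its derivative. This finding has been reproduced with neural differential equations and extended to a two-component stationary equation [4], and quantum representations have been seen in other sequence models [5]. The evidence is numerical. Could another training run find a different theory of the same size? Does the effect survive for complex, time-dependent, many-body wave functions? How accurate must the machine be? Here we answer these questions with theorems.

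The closest rigorous results ask more of the model. Quantum system identification shows that controllable models with identical outputs are equivalent, assuming that both are quantum [6]. Montina proved that a Markovian hidden-variable theory reproducing all quantum probabilities needs $2n-2$ continuous variables, which obey the Schrödinger equation in the minimal case [7]. Rank conditions bound the size of exact realizations [8]. Group representations are known to appear in zero-loss auto-encoders [9], and in linear memories that track a compact group exactly [10]. Identifiability theorems for world models assume Gaussian latent variables [11]. Our machine is not assumed to be quantum and is asked only for densities. For its weights to be determined, it need only keep beating a constant guess by some fixed margin.

We consider two problems. In both, a state evolves as $\Psi_t=S(V_t)\Psi_{t-1}$ from a fixed $\Psi_0\neq0$, with step size $a$. The potentials $V_t$ are independent and have a common continuous positive density on a compact box $I$.

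The *stationary problem* is that of Ref. [3]. Here $t$ labels position, $V_t<0$, and

$$\Psi=\begin{bmatrix}\psi\\ \partial_x\psi\end{bmatrix},\qquad S(V)=\exp\left(a\begin{bmatrix}0&1\\V&0\end{bmatrix}\right),\qquad \rho_t=\psi_t^2 .\tag{1}$$

We set $G=\mathrm{SL}(2,\mathbb R)$, $d_*=2$ and $\bar\rho=0$.

In the *time-dependent problem*, $\Psi_t\in\mathbb C^n$ is a unit vector, $n\ge5$, and $H(V)=H_0+\sum_xV_x\hat n_x$, where $\hat n_x$ is the density operator at site $x$. Then

$$S(V)=e^{-ia[H(V)-\operatorname{tr}H(V)/n]},\qquad \rho_{t,x}=\langle\Psi_t|\hat n_x|\Psi_t\rangle .\tag{2}$$

We set $G=\mathrm{SU}(n)$, $d_*=2n$ and $\bar\rho_x=\operatorname{tr}\hat n_x/n$.

We assume controllability in the following form.

**(C)** For some $t$, the map $(V_1,\dots,V_t)\mapsto S(V_t)\cdots S(V_1)$ has rank $\dim G$ somewhere.

This always holds in the stationary problem. In the time-dependent problem it holds, for $a$ outside a discrete set, whenever the traceless parts of $iH_0$ and $i\hat n_x$ generate $\mathfrak{su}(n)$. Examples are a particle on any connected lattice and the interacting Bose–Hubbard model on such a lattice. These facts and all the theorems are proved in the Supplemental Material.

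A *machine* has a latent state $g_t\in\mathbb R^d$ and produces the prediction $\rho'_t$ by

$$g_t=W(V_t)\,g_{t-1},\qquad \rho'_t=D(g_t).\tag{3}$$

The matrix $W(V)$ is real analytic near $I$, for instance a polynomial or a tanh network, and it may be singular. The decoder $D$ is any measurable function and may depend on $t$. The distiller of Ref. [3], followed by the translator's readout, has this form once we condition on the inputs that precede its encoder. We measure performance by the *skill*

$$R_t=1-\frac{\mathbb E|\rho'_t-\rho_t|^2}{\mathbb E|\rho_t-\bar\rho|^2},\tag{4}$$

which is $1$ for exact prediction and $0$ for the guess $\bar\rho$. Put $t_0=d^2+2d+\dim G$.

**Theorem 1.** *In either problem, a machine with $d\le d_*$ satisfies (a) or (b).*

*(a) There is $\theta<1$ such that $R_t\le\theta^{\lfloor t/t_0\rfloor}$ for all $t\ge t_0$, all initial states and all decoders.*

*(b) $d=d_*$, and for all $V\in I$*

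$$W(V)=M\,c(V)S(V)\,M^{-1}.\tag{5}$$

*Here $M$ is a real-linear isomorphism from the state space to $\mathbb R^d$. The scalar $c(V)\not\equiv0$ is real in the stationary problem and complex in the time-dependent one.*

*If the prediction at a single step $t\ge t_0$ is exact on an open set of potential sequences, then (b) holds with $g_0=M\Psi_0$. In the stationary problem $c$ is then constant.*

*In the time-dependent problem, suppose (b) holds with $g_0\ne0$, and let $F$ be the fidelity between $\Psi_0$ and the normalized vector $M^{-1}g_0$. Then the skill of the best decoder tends to $[(nF-1)/(n-1)]^2$.*

For the distiller of Ref. [3], $t_0=11$, well inside the window used there. Since $S(V)=\left[\begin{smallmatrix}1&a\\aV&1\end{smallmatrix}\right]+O(a^2)$, the matrices fitted in that work approximate the only possible solution.

In the time-dependent problem, Eq. (5) shows that complex numbers emerge too. The weights are real, but the matrices commuting with all $W(V)$ form a copy of $\mathbb C$, whose imaginary unit is $\pm MiM^{-1}$. The fidelity is conserved, so a machine with limiting skill $R>1/(n-1)^2$ holds the true wave function with fidelity at least $\sqrt R$ at every step.

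The mechanism is as follows. Small changes of the potential sequence move the product of the $W$'s and the product of the $S$'s together, and these joint motions form a Lie algebra. The motions that leave the machine unchanged give an ideal in the Lie algebra of $G$, which is simple. If this ideal is everything, the machine loses a fixed fraction of its predictive power every $t_0$ steps. If it is zero, the latent space carries a nontrivial representation of $G$. The smallest such representation is the wave function.

The bottleneck need not be tight for this argument to work.

**Theorem 2.** *In the time-dependent problem, let $d<n(n-1)$ and $\det W\not\equiv0$. Then either (a) holds, or in some basis $W(V)$ is block triangular with a diagonal block $B(V)\otimes S(V)$ acting on $\mathbb C^k\otimes\mathbb C^n$, for some $k\geq1$. The conclusion can fail at $d=n(n-1)$.*

Thus a larger machine still contains the Schrödinger evolution, tensored with an auxiliary system that does not act on it.

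Next we vary the architecture. A translator has a linear update and an affine decoder. By a *nonlinear network* we mean a continuous update $g_t=\Phi(g_{t-1},V_t)$ on a compact subset of a $d$-dimensional analytic manifold, with a fixed continuous decoder. We require that, for each $g_0$ and $t$, the state $g_t$ is analytic in $(V_1,\dots,V_t)$ off a closed null set. This covers tanh and gated networks, and ReLU networks with bounded state. Such a network has *lasting skill* if Eq. (4), with numerator and denominator summed over $t\le T$, has positive upper limit as $T\to\infty$.

**Theorem 3.** *(i) In either problem, if $D$ is affine and $d<\dim G$, then $R_t$ is bounded above by an exponentially decaying function of $t$.*

*(ii) In the time-dependent problem, a nonlinear network with lasting skill has $d\ge2n-2$. If also $d<4n-8$, there is a ray $\chi(g)\in\mathbb{CP}^{n-1}$, defined on a set of positive stationary probability, with $\chi(\Phi(g,V))=S(V)\chi(g)$ almost surely.*

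The thresholds are collected below. Each is attained, with exact predictions, by the object in the last column. The values $2$ and $3$ are those observed in Ref. [3].

| Update | Decoder | Stationary | Time-dependent | Object |
|---|---|---|---|---|
| nonlinear | continuous | not treated | $2n-2$ | ray |
| linear | arbitrary | $2$ | $2n$ | wave function |
| linear | affine | $3$ | $n^2-1$ | density matrix |

In practice the loss is not zero, the data are noisy, and a truncated Taylor series only approximates $S(V)$. To cover this, fix $d=d_*$, a constant $\Lambda$ and a complex neighborhood of $I$. Consider the machines whose $W$ is holomorphic there, with $\|W\|$, $|g_0|$, $|D(0)|$ and the Lipschitz constant of $D$ at most $\Lambda$. Distances between update matrices are taken uniformly on $I$.

**Theorem 4.** *The following hold uniformly over this class.*

*(i) For $t\ge t_0$ and $\eta>0$ there is $\delta>0$ such that $R_t\ge1-\delta$ places $(W,g_0)$ within $\eta$ of a pair satisfying Eq. (5) and $g_0=M\Psi_0$.*

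*(ii) Suppose the class contains an exact machine, as it does for large $\Lambda$. Then least-squares fits to independent, unbiased, finite-variance measurements of $\rho_t$, at one $t\ge t_0$, converge almost surely to the set of such pairs.*

*(iii) In the time-dependent problem, suppose also that $|g_t|\le\Lambda$ always. For any $\delta,\eta>0$ there is $T$ such that $R_t\ge\delta$ at a single $t\ge T$ places $W$ within $\eta$ of the form (5).*

As a check that the machine finds only what the data contain, take $N$ bosons on $L\ge5$ sites, all initially in one orbital. Without interaction the densities are $N$ times those of one particle. The threshold is then $2L$, and the emergent object is the condensate orbital. With any nonzero on-site interaction the threshold becomes $2\binom{N+L-1}{N}$, and the emergent object is the many-body wave function. For $N=L=10$ it jumps from $20$ to $184756$, although only ten densities are predicted.

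In conclusion, the emergence of the Schrödinger equation in the architecture of Ref. [3] does not depend on a fortunate training run. Every machine of minimal size whose skill persists contains the propagator in its weights, and this remains true for time-dependent many-body dynamics.

A few further points deserve mention. First, the theorems describe machines that predict well, and do not show that gradient descent finds one. The constants $\theta$, $\delta$ and $T$ are not explicit. Second, the decay bounds use independent potentials, while the statement on exact prediction also covers correlated ones. Some restriction on $n$ is needed, since the Bloch vector of a qubit is smaller than its wave function. Third, a recurrent time-dependent density functional for interacting bosons needs exponentially many variables to retain any skill at long times. This concerns fluctuations about $\bar\rho$, which are small in large systems, and does not exclude good short-time approximations.

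# Supplemental Material

## Words and Blind Machines

A *word* $w=(V_t,\dots,V_1)$ is a potential sequence of length $|w|=t$. We write $W(w)=W(V_t)\cdots W(V_1)$, so that $W(w'w)=W(w')W(w)$, and likewise for $S$. *Generic* means outside a null set. Every rank below is that of an analytic matrix function, and so takes its maximal value on an open set of full measure.

The Lie algebra $\mathfrak g$ of $G$ is simple, and its adjoint representation is absolutely irreducible. Let $\Delta_t=\Psi_t\Psi_t^{\mathsf T}$ in the stationary problem and $\Delta_t=\Psi_t\Psi_t^\dagger-1/n$ in the time-dependent one. In both cases $\Delta_t$ is a nonzero vector in the adjoint representation, and $y_t=\rho_t-\bar\rho$ is a fixed nonzero linear function of it.

By analyticity and irreducibility, *a nonzero matrix coefficient of the adjoint representation is not constant on any open subset of $G$.* We use this repeatedly.

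**Lemma 1.** *Let $f_1,f_2$ be analytic on a connected open set, with $f_2$ almost everywhere a measurable function of $f_1$. Then $\ker df_1\subset\ker df_2$ wherever $df_1$ has maximal rank.*

*Proof.* The constant rank theorem gives local coordinates $(u,v)$ in which $f_1$ is an immersion in $u$ and independent of $v$. By Fubini's theorem, $f_2$ is independent of $v$ for almost every $u$. By continuity this holds for every $u$. ∎

We call a machine **blind** if, at generic words of length $t_0$, the differential $dS$ maps $\ker dW$ onto the tangent space of $G$. This property passes from any length to all greater lengths, because we may vary only a subword.

## Lie Algebra of a Machine

The next lemma combines the Lie-algebraic method of discrete-time control [12] with the idea of Goursat's lemma. Let $r$ be the generic rank of $W(w)$ for $|w|=d$. Then $r=d$ exactly when $\det W\not\equiv0$.

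**Lemma 2.** *If the machine is not blind, there are a Lie algebra $\mathfrak h\subset\mathfrak{gl}(r,\mathbb R)$ and a surjective homomorphism $\varphi:\mathfrak h\to\mathfrak g$. If $r=d$, then $\mathfrak h$ preserves every subspace invariant under all $W(V)$, and for generic $V$ it is normalized by $W(V)$, with*

$$\varphi\big(W(V)XW(V)^{-1}\big)=S(V)\varphi(X)S(V)^{-1}.\tag{6}$$

*Proof. Step 1: padding.* Let $r_t$ be the generic rank of $W(w)$ at length $t$. Frobenius's rank inequality gives $2r_{t+1}\le r_t+r_{t+2}$. The sequence is nonincreasing and $r_0=d$, so $r_t=r$ for $t\ge d$.

For a generic word $s$ of length $d$, called a *padding*, factor $W(s)=P_sQ_s$ through $\mathbb R^r$. For paddings $s,s'$ and a word $v$, set

$$\gamma(s',v,s)=\big(Q_{s'}W(v)P_s,\;S(v)S(s)\big).$$

Generically this lies in $\mathrm{GL}(r,\mathbb R)\times G$. Let $\mathfrak l(s',v,s)\subset\mathfrak{gl}(r,\mathbb R)\oplus\mathfrak g$ be the span of the $\gamma^{-1}\partial\gamma$, where $\partial$ runs over the derivatives in the entries of $v$. Paddings are never differentiated.

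*Step 2: saturation.* The dimension of $\mathfrak l$ is the rank of the differential of $(W,S)(s'vs)$ with respect to $v$. Call its generic value $\kappa(|v|)$. Longer paddings give the same value, because further generic factors are injective on the image of $W(s')$ and leave the image of $W(s)$ unchanged.

In a middle word of length $T+2$, consider the spans of the derivatives in the first $T+1$ letters and in the last $T+1$ letters. Their intersection contains the span for the central $T$ letters, so

$$\kappa(T+2)+\kappa(T)\le2\kappa(T+1).$$

Thus $\kappa$ is concave, nondecreasing, integer valued and bounded by $T_0=d^2+\dim G$. It is therefore constant for $T\ge T_0$. The case $d=0$, together with (C), shows that $S(v)$ has generic rank $\dim G$ once $|v|\ge\dim G$.

*Step 3: closure under brackets.* We have $\gamma(s'',v's'v,s)=\gamma(s'',v',s')\,\gamma(s',v,s)$, and hence

$$\mathfrak l(s'',v's'v,s)\supset\mathfrak l(s',v,s)+\mathrm{Ad}_{\gamma(s',v,s)}^{-1}\,\mathfrak l(s'',v',s').$$

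Take $|v|=|v'|=T_0$. Generically all three spaces have the same dimension, so

$$\mathrm{Ad}_{\gamma(s',v,s)}\,\mathfrak l(s',v,s)=\mathfrak l(s'',v',s').$$

The left side does not involve $(s'',v')$. The right side therefore depends generically only on $s'$, and we call it $\mathfrak l_{s'}$. The identity becomes $\mathrm{Ad}_{\gamma(s',v,s)}^{-1}\mathfrak l_{s'}=\mathfrak l_s$.

Fix generic $s,s'$. By continuity this identity holds on an open set of $v$, and differentiating it gives $[\gamma^{-1}\partial\gamma,\mathfrak l_s]\subset\mathfrak l_s$. The elements $\gamma^{-1}\partial\gamma$ span $\mathfrak l_s$, so $\mathfrak l_s$ is a Lie algebra.

*Step 4: the alternative.* By Step 2, $\mathfrak l_s$ projects onto $\mathfrak g$. Hence $\mathfrak l_s\cap(0\oplus\mathfrak g)$ is an ideal of $\mathfrak g$. Its dimension is a difference of two generic ranks, so it is the same for all generic $s$. If the ideal is $\mathfrak g$, the machine is blind at length $T_0+2d=t_0$. Otherwise it is zero, and $\mathfrak l_s$ is the graph of a surjective homomorphism $\varphi:\mathfrak h\to\mathfrak g$.

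If $r=d$, run the same argument with empty paddings and $\gamma=(W,S)$. It gives a single algebra $\mathfrak l$, equal to $\mathfrak l(v)$ for generic $v$ of any length at least $T_0$. For such $v$ and a generic letter $V$,

$$\mathfrak l=\mathfrak l(vV)\supset\mathrm{Ad}_{\gamma(V)}^{-1}\mathfrak l .$$

Equality of dimensions gives Eq. (6). Finally, $\mathfrak h$ is spanned by matrices $W(v)^{-1}\partial W(v)$, which preserve the common invariant subspaces. ∎

## Loss of a Blind Machine

**Lemma 3.** *A blind machine satisfies (a).*

*Proof.* Consider a random word $w$ of length $t_0$. Let $\mathcal Z\subset L^2$ be the finite-dimensional span of the entries of $\mathrm{Ad}_{S(w)}$. Let $\Pi$ be conditional expectation given $W(w)$.

Suppose $f\in\mathcal Z$ and $\Pi f=f$. By Lemma 1 and blindness, $f$, viewed as a function on $G$, is constant on an open set. Hence $f=0$. By finite dimensionality there is $\theta<1$ with $\|\Pi f\|^2\le\theta\|f\|^2$ on $\mathcal Z$.

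We now tensorize, as for maximal correlation [13]. Split a word of length $t$ into $k=\lfloor t/t_0\rfloor$ blocks and a remainder. Each component of $y_t$ is multilinear in the adjoint matrices of the blocks, so it lies in $\mathcal Z^{\otimes k}\otimes L^2(\text{remainder})$.

Reveal to the decoder the matrix $W$ of every block, and the whole remainder. By independence, conditional expectation given this information is $\Pi^{\otimes k}\otimes1$. Its norm on the space above is at most $\theta^{k/2}$. Since $\rho'_t$ is a function of the revealed information,

$$\mathbb E|\rho'_t-\rho_t|^2\ge(1-\theta^k)\,\mathbb E|y_t|^2 .\qquad∎$$

**Lemma 4.** *For $G=\mathrm{SU}(n)$ and a blind machine, the law of $(W(w),S(w))$ at length $t$ is $(1-q_t)\,\nu_t\otimes\mathrm{Haar}+q_t\mu_t$, where $\nu_t,\mu_t$ are probability measures and $q_t\to0$.*

*Proof.* This is Doeblin's argument. Near a generic word of length $t_0$, blindness gives coordinates $(u,S,v)$ in which $W$ depends only on $u$. So the law of one block dominates a multiple of $\nu\otimes\lambda$, where $\lambda$ is uniform on an open subset of $G$.

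Since $G$ is compact and connected, some convolution power of $\lambda$ dominates a multiple of Haar measure. Thus each sufficiently long block has, with fixed positive probability, a Haar-distributed $S$ independent of its $W$. One such block gives the whole product the same property. ∎

The machine with $d=0$ is blind. In the time-dependent problem, $\mathbb E|y_t|^2$ therefore converges to its Haar average $\mathcal L_*>0$.

## Weights of a Machine That Is Not Blind

We use two standard facts [14]. A surjection onto a semisimple Lie algebra splits (Levi's theorem). A Lie algebra with a faithful completely reducible representation is reductive.

We also need that, for $n\ge5$, *the only nontrivial real irreducible representation of $\mathfrak{su}(n)$ of dimension below $n(n-1)$ is $\mathbb C^n$.* Indeed, Weyl's dimension formula increases with each Dynkin label [15]. So every nontrivial complex irreducible representation other than $\mathbb C^n$ and its dual has dimension at least $\binom n2$. This dimension doubles over $\mathbb R$ unless the representation is of real type.

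A representation of real type is self-dual, which leaves two cases for its highest weight.

- It contains $\omega_k+\omega_{n-k}$ with $k<n/2$. The dimension is then at least $\binom nk^2-\binom n{k-1}^2\ge n^2-1$.
- It is a multiple of $\omega_{n/2}$. For $n\ge8$ the dimension is at least $\binom n{n/2}\ge n(n-1)$. For $n=6$, the weight $\omega_3$ is quaternionic and $2\omega_3$ has dimension $175$.

For $\mathfrak{sl}(2,\mathbb R)$, the only nontrivial representation of dimension at most $2$ is $\mathbb R^2$.

*Proof of Theorem 2 and of the alternative in Theorem 1.* By Lemma 3 we may assume that the machine is not blind. By Lemma 2 and Levi's theorem, $\mathfrak g$ embeds in $\mathfrak{gl}(r,\mathbb R)$, so $r\ge d_*$. If $d\le d_*$, this forces $r=d=d_*$. In both theorems we therefore have $r=d$.

Bring the matrices $W(V)$ simultaneously to block triangular form, with irreducible diagonal blocks acting on spaces $E_j$. Let $\bar W$ denote the block diagonal part, and let $\bar{\mathfrak h}$ be the image of $\mathfrak h$ in $\bigoplus_j\mathfrak{gl}(E_j)$. The kernel of $\mathfrak h\to\bar{\mathfrak h}$ is a nilpotent ideal. It is killed by $\varphi$, so $\varphi$ descends to $\bar{\mathfrak h}$.

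The sum of the irreducible $\bar{\mathfrak h}$-submodules of $E_j$ is nonzero. It is invariant under $\bar W(V)$, since $\bar W(V)$ normalizes $\bar{\mathfrak h}$, so it is all of $E_j$. Hence $\bar{\mathfrak h}$ is reductive, and exactly one of its simple ideals is mapped isomorphically onto $\mathfrak g$. By uniqueness, $\bar W(V)$ normalizes that ideal. Inverting $\varphi$ on it gives a faithful representation $\pi$ of $\mathfrak g$ with

$$\bar W(V)\pi(X)\bar W(V)^{-1}=\pi\big(S(V)XS(V)^{-1}\big).$$

For both groups, finite-dimensional representations of $\mathfrak g$ integrate to $G$. Therefore $\pi(S(V))^{-1}\bar W(V)$ commutes with $\pi$.

Choose $E_j$ on which $\pi$ is nontrivial. Its isotypic components are invariant under $\pi(G)$ and under the commutant, and hence under $\bar W(V)$. So $E_j$ is isotypic. By the dimension bound it consists of $k$ copies of the state space. The commutant is the algebra of $k\times k$ matrices, complex for $\mathrm{SU}(n)$ and real for $\mathrm{SL}(2,\mathbb R)$.

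The block is thus $B(V)\otimes S(V)$ for generic $V$, and for all $V$ by continuity. If $d=d_*$, then $k=1$ and the block is the whole matrix, which is Eq. (5).

For sharpness, take $W=\wedge^2S$, with $d=n(n-1)$, and $g_0=\Psi_0\wedge\chi$ for a unit vector $\chi\perp\Psi_0$. The latent state determines the projector $P$ onto a plane containing $\Psi_t$. Under Haar measure the conditional mean of $\Psi_t\Psi_t^\dagger$ is $P/2$, so the limiting skill is

$$\frac{1/2-1/n}{1-1/n}>0 .$$

This machine is irreducible and is not of the form $B\otimes S$. Otherwise $B$ would give a representation of $\mathfrak{su}(n)$ of complex dimension below $n$, hence a trivial one, and $\wedge^2\mathbb C^n$ would be a sum of copies of $\mathbb C^n$. ∎

*Proof of the statement on exact prediction.* If the machine were blind, Lemma 1 would make $y_t$ constant on an open subset of $G$, which is impossible. So Eq. (5) holds, and

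$$g_t=Mz(w)S(w)\chi_0,\qquad z(w)=\prod_i c(V_i),\qquad\chi_0=M^{-1}g_0 .$$

The scalar $z$ is itself a machine, of dimension below $d_*$, and so is blind. At a generic word, every $X\in\mathfrak g$ therefore equals $S^{-1}\delta S$ for some variation with $\delta z=0$.

If $X\chi_0=0$, this variation has $\delta g_t=0$, and Lemma 1 gives $\delta\rho_t=0$. Now $\delta\rho_t$ is a fixed nonzero linear function of $S(w)\cdot(X\cdot\Delta_0)$. It vanishes for $S(w)$ in an open set, so $X\cdot\Delta_0=0$. Thus every $X$ that annihilates $\chi_0$ also annihilates $\Delta_0$. In both problems this forces $\chi_0$ to be a nonzero multiple of $\Psi_0$, and we absorb the multiple into $M$.

Suppose that $c$ is not constant in the stationary problem. Then $(z,S)$ is generically a submersion. Choose a variation with $\delta\log|z|=-1$ and $X\Psi_0=\Psi_0$. It has $\delta g_t=0$ but $\delta\rho_t=2\rho_t\ne0$, contradicting Lemma 1. ∎

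*Proof of the fidelity formula.* Normalize $\chi_0$ and apply Lemma 4 to the blind machine $z$. Up to a vanishing error in total variation, $S(w)$ is Haar distributed and independent of $z$.

Given $z$ and $\chi=S\chi_0$, the matrix $S$ is then uniform on a coset of the stabilizer $\mathrm{SU}(n-1)$ of $\chi_0$. Averaging over that coset gives

$$\mathbb E[\Delta_t\mid z,\chi]=F\chi\chi^\dagger+\frac{1-F}{n-1}(1-\chi\chi^\dagger)-\frac1n=\frac{nF-1}{n-1}\Big(\chi\chi^\dagger-\frac1n\Big).$$

This is a bounded function of $g_t$, so it supplies the optimal decoder in the limit. Since $\chi$ and $\Psi_t$ have the same limiting law, the skill tends to the square of the coefficient. ∎

## Analysis of Other Architectures

*Proof of Theorem 3(i).* Let $m=\dim G$ and use blocks $w=w_3w_2w_1$ with $|w_i|=m$. Each $S(w_i)$ covers an open subset of $G$. By Burnside's theorem, the matrices $Z(w_i)=\mathrm{Ad}_{S(w_i)}$ span all $m\times m$ matrices.

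Let $\mathcal Z$ be the span of the entries of $Z(w)$, and $\mathcal W$ the span of $1$ and the entries of $W(w)$. Suppose that $\operatorname{tr}[AZ(w)]\in\mathcal W$ for some $A\ne0$. The matrices $Z(w_1)AZ(w_3)$ span a nonzero two-sided ideal, and hence all matrices. So the $m^2$ independent entries of $Z(w_2)$ lie in the span of $1$ and the entries of $W(w_2)$. This gives $m^2\le d^2+1$, which is impossible for $d<m$.

Hence $\mathcal Z\cap\mathcal W=0$, and the orthogonal projection onto $\mathcal W$ has norm below one on $\mathcal Z$. An affine prediction lies in $\mathcal W^{\otimes k}\otimes L^2(\text{remainder})$. The tensorization in Lemma 3 now applies with this projection in place of $\Pi$. ∎

*Proof of Theorem 3(ii).* The first step is a standard one in the theory of compact extensions [16]. Take a weak limit $\nu$ of the time-averaged laws of $(g_t,\Delta_t)$, along a subsequence with positive limiting skill. By compactness and continuity, $\nu$ is stationary, and under $\nu$ the decoder beats $\bar\rho$. So $\sigma(g)=\mathbb E_\nu[\Delta\mid g]$ is not almost surely zero.

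Let $(g',\Delta')$ be the pair one step later. The variable

$$\mathbb E[\Delta'\mid g,V]=S(V)\sigma(g)S(V)^\dagger$$

has the same $L^2$ norm as $\sigma(g)$. By stationarity, so does its orthogonal projection $\mathbb E[\Delta'\mid g']=\sigma(g')$. The two are therefore equal:

$$\sigma(\Phi(g,V))=S(V)\sigma(g)S(V)^\dagger\quad\text{almost surely}.\tag{7}$$

Iterate Eq. (7) from a typical $g$ with $\sigma(g)\ne0$. For long words, $S(w)\sigma(g)S(w)^\dagger$ is almost everywhere a measurable function of the final latent state. Its generic rank, as a function of $w$, is the dimension of the unitary orbit of $\sigma(g)$. By Lemma 1 this dimension is at most $d$.

A nonzero traceless Hermitian matrix with eigenvalue multiplicities $n_i$ has an orbit of dimension $n^2-\sum_in_i^2$. This equals $2n-2$ for multiplicities $(1,n-1)$, and is at least $4n-8$ otherwise. Hence $d\ge2n-2$. If $d<4n-8$, let $\chi(g)$ be the nondegenerate eigenray of $\sigma(g)$, and apply Eq. (7). ∎

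## Imperfect Training

*Proof of Theorem 4.* By the theorems of Montel and Arzelà–Ascoli, the class is compact under locally uniform convergence. For fixed $t$, the skill is continuous on it.

(i) If the claim failed, machines with $R_t\to1$ would stay at distance at least $\eta$ from the stated pairs. A limit point would be exact, contradicting Theorem 1.

(ii) The expected squared error against the measurements equals $\mathbb E|\rho'_t-\rho_t|^2$ plus a constant. The sample loss is continuous on a compact class and has an integrable envelope, so the uniform law of large numbers applies. The skill of the minimizers therefore tends to $1$ almost surely, and (i) applies.

(iii) Define the gain

$$\Gamma_T(W)=\sup\ \mathbb E\big[\,|y_T|^2-|\rho'_T-\rho_T|^2\,\big],$$

where the supremum is over unit vectors $\Psi_0$, latent states $|g_0|\le\Lambda$ and decoders in the class. It is continuous in $W$, being the supremum of an equicontinuous family.

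Let $\mathcal K$ be the compact set of $W$ at distance at least $\eta$ from the form (5). Every $W\in\mathcal K$ satisfies (a), so $\Gamma_T(W)\to0$. Finitely many of the open sets $\{\Gamma_{T_i}<\delta\mathcal L_*/2\}$ therefore cover $\mathcal K$. Choose $T\ge\max_iT_i$ such that $\mathbb E|y_t|^2\ge\mathcal L_*/2$ for $t\ge T$.

Suppose $R_t\ge\delta$ with $t\ge T$. Conditioning on the first $t-T_i$ inputs, and using $|g_{t-T_i}|\le\Lambda$, gives $\Gamma_{T_i}(W)\ge\delta\mathcal L_*/2$ for every $i$. Hence $W\notin\mathcal K$. ∎

## Controllability of the Models

Apply the proof of Lemma 2 with $d=0$. Without using (C), it produces a Lie algebra $\mathfrak l\subset\mathfrak g$ that contains every $S(V)^{-1}\partial S(V)$ and is invariant under every $\mathrm{Ad}_{S(V)}$. Its dimension is the generic rank of $S(w)$ for long words. So (C) is equivalent to $\mathfrak l=\mathfrak g$.

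*Stationary problem.* For generic $V<0$, the map $\mathrm{Ad}_{S(V)}$ fixes the line through $\left[\begin{smallmatrix}0&1\\V&0\end{smallmatrix}\right]$. It rotates the Killing-orthogonal plane by $2a\sqrt{-V}\notin\pi\mathbb Z$. This line and this plane are its only proper nonzero invariant subspaces, and both move with $V$. Since $\mathfrak l\ne0$, we get $\mathfrak l=\mathfrak g$.

*Time-dependent problem.* Fix $V$, and put

$$A_x(a)=a^{-1}S^{-1}\partial_{V_x}S,\qquad\mathcal D(a)=a^{-1}(\mathrm{Ad}_S-1).$$

Both are entire in $a$. At $a=0$ they equal the traceless part of $-i\hat n_x$ and $\mathrm{ad}(-iH(V))$, respectively.

Assume that the traceless parts of $iH_0$ and $i\hat n_x$ generate $\mathfrak{su}(n)$. The elements $\mathcal D(0)^kA_x(0)$ then generate a nonzero ideal, which must be $\mathfrak{su}(n)$. So some $n^2-1$ iterated brackets of the $\mathcal D(a)^kA_x(a)$ are independent at $a=0$, and hence outside a discrete set of $a$. All of them lie in $\mathfrak l$.

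*Bose–Hubbard model.* The following is a special case of known universality results [17], and we include a direct proof. On a connected graph with $L\ge2$ sites and $N$ bosons, take

$$H_0=-J\sum_{\langle xy\rangle}(\hat b_x^\dagger\hat b_y+\hat b_y^\dagger\hat b_x)+\frac u2\sum_x\hat n_x(\hat n_x-1),\qquad J\ne0 .$$

The complex Lie algebra generated by $H_0$ and the $\hat n_x$ contains each joint eigencomponent of $H_0$ under the maps $\mathrm{ad}\,\hat n_x$. It therefore contains $\hat b_x^\dagger\hat b_y$ for every edge, and by connectedness all of $\mathfrak{gl}(L)$. This settles $N=1$.

If $u\ne0$, the algebra also contains $\sum_x\hat n_x^2$. With $Y=\hat b_1^\dagger\hat b_L$,

$$\Big[\sum_x\hat n_x^2,\,Y^k\Big]=2k\,Y^k(\hat n_1-\hat n_L+k),\qquad\Big[Y,\Big[\sum_x\hat n_x^2,\,Y^k\Big]\Big]=-4k\,Y^{k+1}.$$

So it contains $1,Y,\dots,Y^N$. By Pieri's rule [15], these are the highest weight vectors of all the irreducible $\mathfrak{gl}(L)$-components of $\operatorname{End}(\operatorname{Sym}^N\mathbb C^L)$. The algebra is therefore $\mathfrak{gl}(n,\mathbb C)$ with $n=\binom{N+L-1}{N}$, and the traceless anti-Hermitian generators produce $\mathfrak{su}(n)$.
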